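# Exact First-Step Critical Exponents from Neural-Network Renormalization-Group Transformations

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a criterion for real-space renormalization-group transformations that makes the first Monte Carlo renormalization step exact. It compares the fluctuations of the blocked system with those of an unblocked system of the same size, and it contains no critical exponent. For the two-dimensional Ising model we prove that it implies $y_t=1$ for any given finite list of even couplings, and $y_h=15/8$ for the magnetic field, in the thermodynamic limit. We also prove that a finite-range restricted Boltzmann machine satisfies it, and that near-minimizers of the usual Kullback-Leibler objective can give any positive $y_t$. The restriction to finite lists is necessary, because no local transformation has the critical nearest-neighbor model as a fixed point.

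## 1 Introduction

The Monte Carlo renormalization group (MCRG) [1] estimates critical exponents from correlations between spin configurations and their blocked images. The estimate has a systematic error because the simulated Hamiltonian is not the fixed point. This error is normally reduced by iterating the transformation.

Chung and Kao [2] trained a restricted Boltzmann machine (RBM) by minimizing a Kullback-Leibler (KL) divergence and used it as the weight factor. On a $32\times32$ lattice they found $y_t=1.0001(11)$ after a single step. Their later study [3] confirmed this value, but the same filter gave $y_h=1.8941(5)$ instead of $15/8$. This leaves open whether the first step can be exact, and which criterion would guarantee it.

In this paper we answer both questions for the square-lattice Ising model. We introduce a fluctuation-matching criterion, prove that it forces both exponents to be exact at the first step, and construct RBMs that satisfy it. All results are analytical.

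## 2 Related Work

Swendsen [4] proposed optimizing the transformation so that the nearest-neighbor model becomes its fixed point. Fisher and Randeria [5] objected that a fixed point can be moved only along redundant directions. Theorem 3 below proves their conclusion for the square lattice. Theorems 1 and 2 show that exact first-step exponents are nevertheless attainable.

Ron, Brandt and Swendsen [6] tuned a block-spin parameter separately for each exponent, and Koch-Janusz and Ringel [7] maximized a mutual information. The closest scheme to ours is that of Hasenfratz et al. [8]. They fit a linear kernel for $\phi^4$ theory by matching blocked and unblocked expectation values, and find $\nu\simeq0.94$ at the first step. The exponents in these works are numerical estimates. The exact thermal exponent does appear in an infinitesimal transformation of an inhomogeneous triangular model [9] and in a self-dual blocking of the quantum chain [10]. Neither is a block-spin transformation of the homogeneous classical model.

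Comparing two lattice sizes goes back to Wilson [11]. Our condition on the magnetization is a nonlinear analogue of the field normalization of Bell and Wilson [12]. The proofs use the fact that a local function acts at large distances as a multiple of the energy or of the spin, which was established for one-point functions in planar domains in Ref. [13]. We prove the torus versions that we need in the appendices.

## 3 Optimal Criterion

Consider the Ising model $H=K_cS_1$ at its critical coupling on an $L\times L$ torus, where $S_1=\sum_{\langle ii'\rangle}\sigma_i\sigma_{i'}$. Fix a finite list of distinct interactions
$$S_\alpha(\sigma)=\sum_{A\in\mathcal A_\alpha}\sigma_A,\qquad \sigma_A=\prod_{i\in A}\sigma_i,\qquad \alpha=1,\dots,N_c .$$
Here $\mathcal A_\alpha$ consists of the translates, rotations and reflections of a nonempty set $A_\alpha$ of even size. Let $M=\sum_i\sigma_i$.

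For an integer scale factor $b\ge2$, the RBM weight factor of Ref. [2] is
$$P(\mu|\sigma)=\frac{e^{\sum_j\mu_jh_j}}{Y(\sigma)},\qquad h_j=\sum_iW_{ij}\sigma_i,\qquad Y(\sigma)=\prod_j2\cosh h_j. \tag{1}$$
The hidden units $\mu_j=\pm1$ live on a torus of side $L/b$. We say that $W$ has *period* $p$ if $W_{i+bpz,\,j+pz}=W_{ij}$ for all $z\in\mathbb Z^2$. We call $W$ *local* if it is periodic and $W_{ij}=0$ whenever $|i-bj|$ exceeds a fixed range. In all limits $W$ is fixed and $L\to\infty$ through multiples of $bp$.

Write $S'_\alpha=S_\alpha(\mu)$ and $M'=M(\mu)$, and define
$$C_{\alpha\beta}=\mathrm{Cov}(S_\alpha,S_\beta),\qquad B_{\alpha\beta}=\mathrm{Cov}(S'_\alpha,S_\beta),\qquad C'_{\alpha\beta}=\mathrm{Cov}(S'_\alpha,S'_\beta).$$
The first-step MCRG matrix and exponents [1] are
$$T=C'^{-1}B,\qquad y_t=\log_b\rho(T),\qquad y_h=\log_b\frac{|\langle M'M\rangle|}{\langle M'^2\rangle}, \tag{2}$$
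where $\rho$ is the spectral radius. The objective of Ref. [2] is the KL divergence
$$D_L(W)=D\Big(e^H/Z\,\Big\|\,Y\big/\textstyle\sum_\sigma Y\Big).$$

Let $\widetilde C$ and $\widetilde M$ denote $C$ and $M$ for the critical Ising model on the torus of side $L/b$. We propose to minimize
$$\Delta_L(W)=\Big(\frac{C'_{11}}{\widetilde C_{11}}-1\Big)^2+\Big(\lambda_{\min}(\widetilde C^{-1}C')-1\Big)^2+\Big(\frac{\langle M'^2\rangle}{\langle \widetilde M^2\rangle}-1\Big)^2, \tag{3}$$
and we call $W$ *optimal* for the list if $\Delta_L(W)\to0$.

Since $\lambda_{\min}\le C'_{11}/\widetilde C_{11}$, optimality means that the energy and magnetization fluctuations match and that $C'\succeq(1-o(1))\widetilde C$. In other words, no combination of interactions loses variance under blocking. Evaluating (3) requires only samples at the two sizes. A transformation that mapped the critical torus exactly onto the smaller one would have $\Delta_L=0$.

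## 4 Results

A *truncation* is any sublist of the interactions that contains $S_1$.

**Theorem 1.** *If a local $W$ is optimal, then $y_t\to1$ for every truncation, and $y_h\to15/8$.*

**Theorem 2.** *Fix $b\ge2$, a finite list of interactions, a local $W^0$ and $\epsilon>0$.*

*(a) There is an optimal local $W$ that differs from $W^0$ on at most a fraction $\epsilon$ of the hidden units. For every truncation and all large $L$, the matrix $T$ has a simple real eigenvalue $b+O(1/\ln L)$, and its other eigenvalues have modulus less than one.*

*(b) For every $y>0$ there is a local $W$ with $\sum_i|W_{ij}-W^0_{ij}|\le\epsilon$ for all $j$, for which the same spectral statement holds with $b^y$ in place of $b$. Moreover,*
$$|D_L(W)-D_L(W^0)|\le2\epsilon(L/b)^2 .$$
*For $y=1$, the first two terms of (3) tend to zero.*

**Theorem 3.** *No periodic $W$ with $|W_{ij}|=O(e^{-c|i-bj|})$, $c>0$, maps the critical Ising measure on $\mathbb Z^2$ to itself, even after averaging over lattice symmetries. No local $W$ is optimal for all finite lists at once.*

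One may take for $W^0$ the trained filter of Ref. [2], with $b=2$ and its seven couplings. Theorem 2(b) then makes the first-step thermal exponent exact for $N_c=1,\dots,7$ simultaneously, at an arbitrarily small KL cost per site. It also shows that a small excess KL divergence per site does not control $y_t$. Table 1 summarizes the comparison.

**Table 1.** First-step exponents for $b=2$. The first three rows are published simulations at $L=32$, with four odd couplings for $y_h$. The last row gives proved limits as $L\to\infty$, with $y_h$ as in (2).

| Weight factor | $y_t$ ($N_c=1$) | $y_t$ ($N_c=7$) | $y_h$ |
|---|---|---|---|
| Majority rule [2, 3] | 0.904(1) | 0.967(3) | 1.8804(2) |
| KL-trained RBM [2] | 0.9217(9) | 1.0001(11) | – |
| KL-trained RBM [3] | – | 1.000(2) | 1.8941(5) |
| RBM of Theorem 2(a) | 1 | 1 | 15/8 |

### 4.1 Energy and spin amplitudes

We use the following known results. Ferdinand and Fisher [14] showed that
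$$V:=\mathrm{Var}\,S_1=\tfrac8\pi L^2\ln L+O(L^2). \tag{4}$$
In the plane $\langle\sigma_0\sigma_x\rangle_\infty\sim c|x|^{-1/4}$, and the magnetization at the center of a box of radius $r$ with plus boundary is of order $r^{-1/8}$ [15]. The latter gives $\langle\sigma_0\sigma_x\rangle_L=O(|x|^{-1/4})$ uniformly in $L$, where $|x|$ is the torus distance. The rescaled function $L^{1/4}\langle\sigma_0\sigma_{Lz}\rangle_L$ converges to a positive limit for $z\neq0$ [16]. Hence, for some $c>0$,
$$\langle M^2\rangle=(c+o(1))L^{15/4}. \tag{5}$$

A *local function* depends on finitely many spins. It is even or odd according to its parity under $\sigma\to-\sigma$. We write $\tau_x$ for translation, $s_1=\sigma_0\sigma_{(1,0)}+\sigma_0\sigma_{(0,1)}$ for the energy density, and
$$\gamma(k)=2\,\mathrm{arsinh}|\sin(k/2)|$$
for Onsager's critical dispersion relation. It is increasing and strictly concave on $[0,\pi]$.

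**Lemma 1.** *There is a linear functional $\mathsf e$ on even local functions, invariant under lattice symmetries, with $\mathsf e(1)=0$ and $\mathsf e(s_1)=1$. For even local $F,G$ the following hold.*

*(i) If $\mathsf e(F)=0$, then $\mathrm{Cov}_L(F,\tau_xG)=O((1+|x|)^{-3})$ uniformly in $L$.*

*(ii) $|\mathsf e(\sigma_0\sigma_{(R,R)})|\to\infty$ as $R\to\infty$.*

*(iii) $\mathsf e(F\,\tau_xG)\to\mathsf e(F)\langle G\rangle_\infty+\langle F\rangle_\infty\mathsf e(G)$ as $|x|\to\infty$.*

*(iv) Let $F$ and $G$ depend on the rows $|x_2|\le r$ and $|x_2|\le r'$, and put $\widehat C(k,n)=\sum_me^{-ikm}\mathrm{Cov}_\infty(F,\tau_{(m,n)}G)$. For $n\ge0$ and $0\le k_0\le\pi$,*
$$\int_{k_0\le|k|\le\pi}|\widehat C(k,n)|\frac{dk}{2\pi}\le\|F\|_\infty\|G\|_\infty\,e^{-\gamma(k_0)(n-r-r')}.$$

**Lemma 2.** *There is a translation-invariant linear functional $\mathsf a$ on odd local functions, with $\mathsf a(\sigma_0)=1$, such that*
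$$\langle F\,\tau_xG\rangle_L=\big(\mathsf a(F)\mathsf a(G)+o(1)\big)\langle\sigma_0\sigma_x\rangle_L$$
*as $|x|\to\infty$, uniformly in $L\le\infty$. Moreover $0\le\mathsf a(\sigma_A)\le\sum_{i\in A}\langle\sigma_{A\setminus i}\rangle_\infty$.*

The lemmas are proved in Appendices A and B. The hidden units are independent given $\sigma$, so
$$\langle S'_\alpha|\sigma\rangle=\sum_{A\in\mathcal A_\alpha}\prod_{j\in A}\tanh h_j,\qquad \langle M'|\sigma\rangle=\sum_j\tanh h_j. \tag{6}$$
These are periodic sums of local functions. Let $\mathsf e'_\alpha$ and $\mathsf a'$ be their amplitudes per hidden unit, obtained by applying $\mathsf e$ or $\mathsf a$ to the terms of one period and dividing by $p^2$. Let $\mathsf e_\alpha$ be the amplitude of $S_\alpha$ per site, so that $\mathsf e_1=1$. We regard $\mathsf e=(\mathsf e_\alpha)$ and $\mathsf e'=(\mathsf e'_\alpha)$ as column vectors.

The sums $S_\alpha-\mathsf e_\alpha S_1$ and $\langle S'_\alpha|\sigma\rangle-b^{-2}\mathsf e'_\alpha S_1$ have zero amplitude. By Lemma 1(i), their covariance with any periodic even sum is $O(L^2)$. The noise $S'_\alpha-\langle S'_\alpha|\sigma\rangle$ has variance $O(L^2)$ and is uncorrelated with every function of $\sigma$. Using (4), we obtain, up to errors $O(L^2)$,
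$$C\simeq V\mathsf e\mathsf e^{\top},\qquad \widetilde C\simeq b^{-2}V\mathsf e\mathsf e^{\top},\qquad B\simeq b^{-2}V\mathsf e'\mathsf e^{\top},\qquad C'\simeq b^{-4}V\mathsf e'\mathsf e'^{\top}. \tag{7}$$

In the same way, Lemma 2 gives $\langle(M'-b^{-2}\mathsf a'M)^2\rangle=o(L^{15/4})$. By (5),
$$\frac{\langle M'^2\rangle}{\langle\widetilde M^2\rangle}\to b^{-1/4}\mathsf a'^2,\qquad \frac{\langle M'M\rangle}{\langle M'^2\rangle}\to\frac{b^2}{\mathsf a'}\quad\text{if }\mathsf a'\ne0. \tag{8}$$

We will also use the *reduced basis*, consisting of $S_1$ and the $S_\alpha-\mathsf e_\alpha S_1$ with $\alpha\ge2$, together with the same combinations of the $S'_\alpha$. This change of basis conjugates $T$ and leaves (3) unchanged. The subscript $\perp$ denotes the block $\alpha,\beta\ge2$ in this basis.

### 4.2 Proof of Theorem 1

By (8), optimality gives $|\mathsf a'|=b^{1/8}$, and hence $y_h\to15/8$.

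Optimality passes to truncations, so it suffices to treat the full list. By (7) it gives $\mathsf e'\mathsf e'^{\top}\succeq b^2\mathsf e\mathsf e^{\top}$ and $|\mathsf e'_1|=b$. The inequality forces the two vectors to be parallel, so
$$\mathsf e'=\pm b\,\mathsf e. \tag{9}$$

We next compare $C$ with $\widetilde C$. First, $C\succeq cL^2$ for some $c>0$. To see this, condition on all spins outside a periodic array of large, well separated boxes. The boxes become independent, and each configuration of a box has probability bounded below. As a function of the spins in one box, $v\cdot S$ contains a central monomial of each class $\alpha$ with coefficient $v_\alpha$. Each box therefore contributes variance at least a constant times $|v|^2$.

By Lemma 1(i) and dominated convergence, $L^{-2}C_\perp$ has a limit, which is positive definite by the bound just shown. Divide the first reduced coordinate by $\sqrt{\ln L}$. Then $L^{-2}C$ and $(L/b)^{-2}\widetilde C$ converge to the same positive definite, block-diagonal matrix. Hence
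$$C\preceq(1+o(1))\,b^2\widetilde C\preceq(1+o(1))\,b^2C'. \tag{10}$$

Use the norm $\|v\|^2=v^{\top}C'v$. After centering, $(Tv)\cdot S'$ is the orthogonal projection of $v\cdot S$ onto the span of the $S'_\alpha$. Therefore
$$\|Tv\|^2\le v^{\top}Cv, \tag{11}$$
and (10) gives $\rho(T)\le\|T\|\le b+o(1)$.

For $v=(1,0,\dots,0)$, the same projection property together with (7) and (9) gives
$$\|Tv\mp bv\|^2\le\mathrm{Var}(S_1\mp bS'_1)=O(L^2)=o(\|v\|^2).$$
Thus $T\mp b$ has one singular value tending to zero, while the others stay bounded. Its determinant tends to zero, so some eigenvalue of $T$ tends to $\pm b$. Hence $\rho(T)\to b$. ∎

### 4.3 Proof of Theorem 2

Put $\kappa=b^{2-y}$, with $y=1$ in part (a). We construct $W$ so that $\mathsf e'=\kappa\mathsf e$ and $C'/L^2$ is large. In part (a) we also arrange $\mathsf a'=b^{1/8}$. The mechanism is Lemma 1(ii): a weak coupling to a distant spin changes the energy amplitudes by a large amount.

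**Step 1: patches.** Place all the sets $A_\beta$ near the origin of the hidden lattice. Choose a centered square $Q$ that contains every set of $\bigcup_\alpha\mathcal A_\alpha$ meeting some $A_\beta$. Let $\Lambda$ be a finite set of original sites containing $0$ and all sites that $W^0$ couples to $Q$. A *patch* replaces $h_j$, for $j\in Q$, by
$$h_j=\sum_{i\in\Lambda}(W^0_{ij}+u_{ij})\sigma_i+z_j\sigma_x ,$$
where $\sigma_x$ is a single distant spin. This changes $\langle S'_\alpha|\sigma\rangle$ by
$$U_\alpha(u,z)+\sigma_x\,G_\alpha(u,z). \tag{12}$$
Here $U_\alpha$ is an even and $G_\alpha$ an odd function of a fixed finite set of spins. Neither depends on $x$, and both are real analytic in $(u,z)$. Replacing $z$ by $-z$ preserves $U_\alpha$ and reverses $G_\alpha$.

We claim that there are finitely many *types* $(u^k,z^k)$, $k=1,\dots,n$, each of $\ell^1$ norm at most $\epsilon$, and numbers $c_{\beta k}$, such that
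$$\sum_kc_{\beta k}G^k_\alpha=\delta_{\alpha\beta}\,\sigma_0,\qquad G^k=G(u^k,z^k). \tag{13}$$

First allow large parameters. Fix $\beta$ and $j_0\in A_\beta$. Set $h_{j_0}=w\sigma_x$, set $h_j=w\sigma_0$ on the rest of $A_\beta$, and set $h_j=0$ on $Q\setminus A_\beta$. By (6),
$$G_\alpha=\sigma_0\sum_{A\in\mathcal A_\alpha:\ j_0\in A\subset A_\beta}(\tanh w)^{|A|}.$$
The coefficient of $(\tanh w)^{|A_\beta|}$ is $\delta_{\alpha\beta}\sigma_0$. This vector of functions therefore lies in the span of the $G(u,z)$.

By analyticity, a linear functional that annihilates $G(u,z)$ on the $\epsilon$-ball annihilates it everywhere. The span over the ball thus equals the span over all parameters, which proves (13).

**Step 2: layout.** Choose a large multiple $q$ of the period of $W^0$, and then a large multiple $d$ of $q$. A *tile* is a $d\times d$ square of hidden units with $3n+1$ *slots*, spaced by $q$ along one row. Each type receives three slots: a tuning slot, a plus slot and a minus slot. The last slot is magnetic. We take $q$ so large that no interaction set meets the patches of two slots, and $d$ so large that $(3n+1)|Q|\le\epsilon d^2$.

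One period of $W$ is a square of $N$ tiles, filled as follows.

- *Tuning slots.* In tile $l=1,\dots,N$, insert the patch $(u^k,\zeta_{kl}z^k)$ with its distant spin at offset $(R,R)$. Here $\zeta_{kl}$ is $N(1+\theta_k)-2l+1$ clipped to $[-1,1]$, for a parameter $\theta_k\in[-1,1]$. The $\zeta_{kl}$ are continuous in $\theta_k$ and sum over $l$ to $N\theta_k$. All but at most one of them equal $\pm1$.

- *Plus and minus slots.* Insert $(u^k,z^k)$ and $(u^k,-z^k)$, respectively. The $N$ copies of such a slot in one period all read the same distant spin, called their *anchor*. It lies $b\lfloor d/2\rfloor$ sites above the copy in the first tile.

- *Magnetic slot.* In part (b), change nothing. In part (a), give the central unit the field $h=w(\sigma_{x_1}+\dots+\sigma_{x_m})$, where $m$ is odd and the $x_i$ lie at fixed offsets in the row of the slot.

**Step 3: tuning the amplitudes.** Every non-magnetic unit reads a bounded number of spins. Since $0\le\mathsf a(\sigma_A)\le|A|$, the contribution of these units to $\mathsf a'$ is bounded independently of $R$, $N$ and $\theta$.

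For the magnetic unit, let $w\to\infty$ and move the $x_i$ far apart. By Lemma 2, monomials of degree at least three have amplitude tending to zero. So $\mathsf a(\tanh h)$ tends to the sum of the linear coefficients of the majority function. This sum is $\mathbb E|\xi_1+\dots+\xi_m|$ for independent fair signs $\xi_i$, which diverges with $m$. We can therefore fix $m$, the $x_i$ and $w_0$ so that $\mathsf a'-b^{1/8}$ has the sign of $w$ at $w=\pm w_0$, whatever $R$, $N$ and $\theta$ are.

Now introduce parameters $\eta\in\mathbb R^{N_c}$ and set
$$\theta_k=\frac{\sum_\beta\eta_\beta c_{\beta k}}{\mathsf e(\sigma_0\sigma_{(R,R)})}.$$
The changes (12) from different slots add. The terms $\sigma_xG^k_\alpha$ of the minus slots are translates of those of the plus slots with the opposite sign, so their amplitudes cancel. By (13), the corresponding terms of the tuning slots contribute $\eta_\alpha$ per tile, apart from at most $n$ patches per period with $|\zeta_{kl}|<1$. Thus
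$$d^2(\mathsf e'_\alpha-\kappa\mathsf e_\alpha)=f_\alpha(w)+\eta_\alpha+O_R(1/N), \tag{14}$$
where $f_\alpha$ is continuous and independent of $\eta$, $R$ and $N$.

Choose $\eta_0>1+\max_{\alpha,\,|w|\le w_0}|f_\alpha(w)|$. By Lemma 1(ii), we can fix $R$ so that $|\theta_k|\le1$ throughout the cube $|\eta_\alpha|\le\eta_0$. For all large $N$, the quantity (14) then has the sign of $\eta_\alpha$ on the faces $\eta_\alpha=\pm\eta_0$. The amplitudes are continuous in $(\eta,w)$, so the Poincaré–Miranda theorem gives a point at which
$$\mathsf e'=\kappa\,\mathsf e,\qquad\mathsf a'=b^{1/8}. \tag{15}$$
In part (b), the variable $w$ and the second equation are omitted.

**Step 4: the variance.** For large $q$ and $d$, each product in (6) depends on at most one anchor, and no two anchors are neighbors. Given all other spins, the anchors are independent, with variances bounded below. Hence
$$v^{\top}C'v\ge c\sum_{\text{anchors }x}\langle X_x^2\rangle ,$$
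where $X_x$ is the coefficient of $\sigma_x$ in $\langle v\cdot S'|\sigma\rangle$.

For a plus anchor of type $k$, $X_x$ is the sum of $N$ translates of $v\cdot G^k$, plus a term $O(|v|)$. The latter comes from nearby unmodified units and from at most $n$ tuning patches. Let $L\to\infty$. Lemma 2 gives, as $N\to\infty$,
$$\langle X_x^2\rangle_\infty=\big[(v\cdot\mathsf a(G^k))^2+o(1)|v|^2\big]\,\Sigma_N .$$
Here $\Sigma_N\asymp N^{15/8}$ is the sum of $\langle\sigma_i\sigma_{i'}\rangle_\infty$ over all pairs of the $N$ patch positions.

Applying $\mathsf a$ to (13) shows that the vectors $\mathsf a(G^k)$ span $\mathbb R^{N_c}$. The torus contains $L^2/(b^2d^2N)$ periods. So for large $N$, and then for all large $L$,
$$C'\succeq cN^{7/8}L^2,$$
with $c>0$ independent of $N$, $\eta$ and $w$. The matrix $C_\perp=O(L^2)$ does not depend on $W$. We fix $N$ so large that (15) has a solution and
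$$C'_\perp\succeq4C_\perp. \tag{16}$$

**Step 5: the spectrum.** Take any truncation, in the reduced basis. By (7) and (15), all entries of $B$ and $C'$ are $O(L^2)$ except
$$B_{11}=b^{-2}\kappa V+O(L^2),\qquad C'_{11}=b^{-4}\kappa^2V+O(L^2).$$
Put $T_\perp=C'^{-1}_\perp B_\perp$. Expanding along the first row gives, coefficient by coefficient in $\lambda$,
$$\det(T-\lambda)=\frac{\det(B-\lambda C')}{\det C'}=(b^2/\kappa-\lambda)\det(T_\perp-\lambda)+O(1/\ln L).$$
The projection bound (11), applied to the $\perp$ block, and (16) give $\rho(T_\perp)\le1/2$. Since $b^2/\kappa=b^y>1$, Rouché's theorem gives one simple eigenvalue $b^y+O(1/\ln L)$ and places all the others inside the unit disc. The simple eigenvalue is real because $T$ is real.

Let $\kappa=b$. Then $C'_{11}/\widetilde C_{11}\to1$. By (16) we have $C'_\perp\succeq\widetilde C_\perp$ for large $L$, because $L^{-2}C_\perp$ and $(L/b)^{-2}\widetilde C_\perp$ have the same limit. The off-diagonal blocks of $C'/L^2$ and $\widetilde C/L^2$ tend to zero once the first coordinate is divided by $\sqrt{\ln L}$. Hence $C'\succeq(1-o(1))\widetilde C$, and the first two terms of (3) tend to zero. In part (a) the third does too, by (8) and (15).

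Finally, in part (b), $|\ln Y-\ln Y^0|\le\sum_{ij}|W_{ij}-W^0_{ij}|\le\epsilon(L/b)^2$ for every $\sigma$. The same bound holds for $\ln\sum_\sigma Y$, which proves the estimate on $D_L$. ∎

### 4.4 Proof of Theorem 3

For a local function $F(\mu)$, let $\mathcal RF$ be the average of $\langle F|\sigma\rangle$ over the $8p^2$ images of $W$ under translations, rotations and reflections. All expectations in this proof are in the plane. Suppose that
$$\langle\mathcal RF\rangle=\langle F\rangle\quad\text{for all even local }F. \tag{17}$$

Let $\Gamma(x)$ be the covariance of two horizontal Ising bonds at separation $x$. The transfer-matrix solution [17] gives its Fourier transform in $x_1$, at $x_2=n>0$:
$$\widehat\Gamma(q,n)=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,\big[1-\cos(\varphi_k-\varphi_{q-k})\big]\,e^{-[\gamma(k)+\gamma(q-k)]n}.$$
Here $\varphi_k$ is Onsager's angle, which at $K_c$ is continuous on $(0,2\pi)$ and jumps by $\pi$ at $k=0$. The integrand is nonnegative, and the bracket exceeds one for small $q>0$ and small $k<0$. For small $0<q_1<q_2$ we therefore have
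$$\liminf_{n\to\infty}\frac1n\ln\int_{q_1}^{q_2}\widehat\Gamma(q,n)\,dq\ge-\gamma(q_2). \tag{18}$$

Put $F_j=\tanh h_j\tanh h_{j+(1,0)}$. By (17), for $x_2\ne0$, the function $\Gamma(x)$ differs from the average of $\mathrm{Cov}(F_0,F_x)$ over the images of $W$ by a periodic function of $x$. Both tend to zero at infinity, so they are equal.

Take $n$ divisible by $p$ and write $x=(l+pz,n)$ with $0\le l<p$. Then $F_x=\tau_{(bpz,\,bn)}F_{(l,0)}$. Summing over $z$ expresses $\widehat\Gamma(q,n)$ as a finite combination, with bounded coefficients, of transforms $\widehat C(k,bn)$ at momenta with $bpk\equiv pq\pmod{2\pi}$. For $0<q<\pi/p$, all these momenta satisfy $|k|\ge q/b$.

Each $F_j$ is a sum over $r$ of even functions of range $r$ and norm $O(e^{-c'r})$, for some $c'>0$. Choose $q_1$ so small that $\gamma(q_1/b)<c'$. Applying Lemma 1(iv) term by term gives
$$\int_{q_1}^{q_2}\widehat\Gamma(q,n)\,dq=O\big(e^{-b\gamma(q_1/b)n}\big).$$
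Strict concavity gives $b\gamma(q_1/b)>\gamma(q_1)$. Taking $q_2$ close to $q_1$ contradicts (18). This proves the first statement.

Now suppose that a local $W$ is optimal for every finite list. By (9), $\mathsf e(\mathcal RF)=\pm b\,\mathsf e(F)$ for every even local $F$, with a single sign. Apply this to $F\,\tau_xs_1$. Let $x\to\infty$ in each residue class modulo $p$, and average over the classes. Lemma 1(iii) gives
$$\mathsf e(F)\langle\mathcal Rs_1\rangle+\langle\mathcal RF\rangle=\mathsf e(F)\langle s_1\rangle+\langle F\rangle .$$
The choice $F=s_1$ shows that $\langle\mathcal Rs_1\rangle=\langle s_1\rangle$. Then (17) follows, and we have shown it to be impossible. ∎

## 5 Conclusions

A single RBM layer with scale factor two can give both Ising exponents exactly at the first MCRG step. Matching fluctuations on two lattice sizes guarantees this, whereas a nearly minimal KL divergence does not. The criterion can be met for any finite list of couplings, although the nearest-neighbor model is never a fixed point of a local transformation.

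These are statements about the limit $L\to\infty$, and the rate proved for $y_t$ is logarithmic. They do not give a smaller error at $L=32$. The machines constructed here have large period and range, unlike the single $8\times8$ filter of Ref. [2], and Theorem 2(b) says nothing about the exact KL minimizer at a fixed filter size. In the odd sector we have treated only the magnetic-field coupling.

It remains open how small (3) can be made with one small filter, and whether gradient descent finds an optimal machine. Since the criterion needs no exact solution, it can also be tested on the three-dimensional Ising model.

## Appendix A: Proof of Lemma 1

**Fermionic representation.** We use the standard Grassmann representation on the torus, as stated in Ref. [18]. There are four variables $\Phi_x$ per site, and $Z=\sum_\vartheta Z_\vartheta$ is a sum of Gaussian integrals over the four periodic or antiperiodic boundary conditions. Each $2Z_\vartheta$ is the high-temperature expansion of $Z$ with some signs changed, so $|Z_\vartheta|\le Z/2$.

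A product of bond variables $\sigma_i\sigma_{i'}$ over distinct edges is represented by the product of the factors $t+(1-t^2)E_{ii'}$. Here $t=\tanh K$ and $E_{ii'}$ is a local bilinear in $\Phi$. Every even local function is thus represented by a local even polynomial in $\Phi$.

The quadratic action has a $4\times4$ trigonometric symbol $\Omega_K(k)$, with
$$\det\Omega_K(k)=(1-2t-t^2)^2+2t(1-t^2)(2-\cos k_1-\cos k_2).$$
Write $\Omega=\Omega_{K_c}$. The matrix $\Omega(0)$ is real, antisymmetric, singular and nonzero. It therefore has rank two, and its adjugate vanishes. Consequently
$$\Omega_K(k)^{-1}=O\big((|k|+|K-K_c|)^{-1}\big),\qquad\partial_k^m\Omega(k)^{-1}=O(|k|^{-1-m}).$$

Let $n_1,n_2$ be an orthonormal basis of $\ker\Omega(0)$. Let $\partial_a$ be the Grassmann derivative along the constant shift of $\Phi$ by $n_a$. Call a local linear field $\ell$ *soft* if $\partial_1\ell=\partial_2\ell=0$. Its symbol then satisfies $\hat\ell(0)=v^{\top}\Omega(0)$ for some $v$, and so
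$$\hat\ell(k)\Omega(k)^{-1}=v^{\top}+O(|k|)\,\Omega(k)^{-1}.$$
This symbol and its derivatives gain one power of $|k|$.

**Propagators.** Split $\Omega^{-1}$ smoothly into shells $|k|\asymp2^{-h}$. Integration by parts bounds the contribution of a shell to the plane propagator by $O(2^{-h}(1+2^{-h}|x|)^{-4})$. There is an extra factor $2^{-h}$ if one field is soft.

On the torus, omit $k=0$ in the doubly periodic sector $\vartheta=0$. Then only shells with $2^h=O(L)$ occur, and Poisson summation expresses each as a signed sum over images. Summing the shells gives, in all four sectors:

- A contraction at distance $|x|\ge1$ is $O(|x|^{-1})$, and is $O(|x|^{-2})$ if one field is soft.
- At bounded distance, a contraction differs from its plane value by $O(L^{-1})$, and by $O(L^{-2})$ if one field is soft.

In the sector $\vartheta=0$, the two nonzero modes at $k=0$ add $O(L^{-2})$ to the propagator, which preserves these bounds. Integrating out the two zero modes gives $L^{-2}\partial_2\partial_1$. Hence
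$$\langle X\rangle_L=\sum_{\vartheta\ne0}\frac{Z_\vartheta}Z\langle X\rangle_\vartheta+\omega_L\langle\partial_2\partial_1X\rangle_0, \tag{19}$$
where each bracket on the right obeys Wick's rule.

We have $\omega_L=O(1/L)$. Indeed, for $k_1\neq0$, the product of $2\cosh\gamma(k_1)-2\cos k_2$ over periodic $k_2$ is $4\sinh^2(L\gamma/2)$, and over antiperiodic $k_2$ it is $4\cosh^2(L\gamma/2)$. For $k_1=0$, with $k=0$ omitted, the two products are $L^2$ and $4$. The Pfaffian without zero modes is thus at most $O(L)$ times that of the periodic–antiperiodic sector, and $|Z_\vartheta|\le Z/2$ gives the claim.

**Part (i).** Define $\mathsf e(F)=\langle\partial_2\partial_1F\rangle_\infty$, to be normalized below. Center $F$ and $G$ so that their plane expectations vanish, and Wick order them with the plane propagator.

Soft fields have codimension two. So if $\mathsf e(F)=0$, the quadratic part $F_2$ of $F$ is a sum of products that each contain a soft factor, and each $\partial_aF_2$ is soft. Reordering in a torus sector changes coefficients by $O(1/L)$, and the propagator bounds give
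$$\langle F\rangle_\vartheta=O(L^{-2}),\qquad\langle G\rangle_\vartheta=O(L^{-1}),\qquad\langle\partial_2\partial_1F\rangle_0=O(L^{-1}).$$

Classify the Wick pairings of $\langle F\tau_xG\rangle_\vartheta$ by the number of lines joining the two factors. Zero lines give $O(L^{-3})$. Two lines give $O(|x|^{-3}+L^{-1}|x|^{-2})$. Four or more give $O(|x|^{-4})$. All of these are $O(|x|^{-3})$, since $|x|\le L$.

In $\langle\partial_2\partial_1(F\tau_xG)\rangle_0$, distribute the derivatives by the Leibniz rule. Pairings with no joining line give $O(L^{-2})$. A single joining line starts from the linear part of some $\partial_aF$, which is soft up to $O(1/L)$, and so gives $O(|x|^{-2})$. Two or more lines also give $O(|x|^{-2})$. The factor $\omega_L$ makes all these terms $O(|x|^{-3})$.

Finally, (19) gives $\langle F\rangle_L\langle G\rangle_L=O(L^{-3})$. This proves (i).

If $\mathsf e(s_1)$ vanished, (i) would contradict (4). We may therefore normalize $\mathsf e(s_1)=1$. Then (i) shows that
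$$\mathsf e(F)=\lim_{L\to\infty}\mathrm{Cov}\Big(\sum_x\tau_xF,\,S_1\Big)\Big/V .$$
So $\mathsf e$ does not depend on the representing polynomial and is invariant under lattice symmetries.

**Part (ii).** Let $K=K_c-\delta$ with $\delta>0$. The identity $\Omega_K^{-1}-\Omega^{-1}=\Omega^{-1}(\Omega-\Omega_K)\Omega_K^{-1}$ shows that plane contractions change by $O(\delta|\ln\delta|)$, and by $O(\delta)$ if one field is soft. Thus $\mathsf e(F)=0$ implies $\langle F\rangle_K-\langle F\rangle_{K_c}=O(\delta)$. Applying this to $F-\mathsf e(F)s_1$, the coefficient of $\delta\ln\delta$ in $\langle F\rangle_K$ equals $\mathsf e(F)$ times the coefficient in Onsager's energy.

The correlation $g_R(K)=\langle\sigma_0\sigma_{(R,R)}\rangle_K$ is an $R\times R$ Toeplitz determinant. Its entries are
$$\frac1{\pi(i-j+1/2)}+c\,\delta\ln\delta+O(\delta),$$
with $c\ne0$ independent of $i$ and $j$, as follows from their hypergeometric form [19, Sec. 2.1]. The entries of the inverse of this Cauchy matrix sum to $\pi R/2$. The coefficient of $\delta\ln\delta$ in $g_R$ is therefore $c\pi R\,g_R(K_c)/2$, a known formula [19, Sec. 3.3]. Its modulus grows as $R^{3/4}$, which proves (ii).

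**Part (iii).** This follows from the Leibniz rule, Wick's rule and the decay of the plane propagator.

**Part (iv).** Integrate over $k_2$ by residues. For large $n$ the propagator at $(m,n)$ becomes
$$\int e^{ikm-\gamma(k)n}\varrho(k)\,dk .$$
The function $\varrho$ is bounded, because the adjugate at the pole is $O(|k|)$ and the denominator is proportional to $\sinh\gamma(k)$. Concavity makes $\gamma$ subadditive on the circle. Wick's rule expresses $\widehat C$ through convolutions of propagators, and so
$$\widehat C(k,n)=O_{F,G}(e^{-\gamma(k)n}). \tag{20}$$

It remains to make the constant uniform. For $n\ge r+r'$, reflection positivity gives
$$\mathrm{Cov}_\infty(F,\tau_{(m,n)}G)=(f,\mathcal U^m\mathcal T^{n-r-r'}g),\qquad\|f\|\le\|F\|_\infty,\quad\|g\|\le\|G\|_\infty .$$
Here $\mathcal U$ is the unitary horizontal shift, which commutes with the positive transfer operator $\mathcal T$. Apply (20) to $F$ and its mirror image. It shows that the joint spectral measure of $f$ is supported on pairs $(e^{ik},\lambda)$ with $\lambda\le e^{-\gamma(k)}$. The Cauchy–Schwarz inequality now gives (iv).

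For $n<r+r'$, the bound follows from the spectral theorem for horizontal shifts on $L^2$ of the Ising measure. ∎

## Appendix B: Proof of Lemma 2

We use the critical Fortuin–Kasteleyn (FK) representation and the circuit coupling familiar from incipient infinite clusters [20]. Fix a centered box $\Lambda$ containing two sets $A,A'$ of odd size, and let $\Lambda_r=[-r,r]^2$.

Consider two FK measures on $\Lambda_r$ with arbitrary boundary conditions, each conditioned on $\Lambda$ being connected to some nonempty set of boundary vertices. Sample them together with the unconditioned free measure, edge by edge, using the same uniform variables. Reveal first the edges needed to find the dual-open cluster of the boundary in the free sample.

By the FKG inequality and comparison of boundary conditions, an edge that is open in the free sample is open in the other two. By the crossing estimates of Ref. [21], each dyadic annulus contains an open circuit with probability bounded below, under any boundary condition. So with probability $1-o(1)$ as $r\to\infty$, the exploration stops at an open circuit around $\Lambda$. Inside this circuit, both conditioned measures equal the wired measure conditioned on connecting $\Lambda$ to the circuit.

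Let $J_A$ be the event that an open circuit in $\Lambda_r$ surrounds $\Lambda$, and that every cluster not reaching $\partial\Lambda_r$ meets $A$ an even number of times. The coupling shows that the probability of $J_A$ is the same, up to $o(1)$, for all these conditioned measures. It also applies to measures on larger boxes, after conditioning outside $\Lambda_r$. This probability therefore converges uniformly to a limit $\pi_A$. By FKG, all edges of $\Lambda$ are open with conditional probability bounded below, so $\pi_{\{0\}}>0$.

The correlation $\langle\sigma_A\sigma_{A'+x}\rangle_L$ is the FK probability that every cluster meets $A\cup(A'+x)$ evenly. This event implies $E=\{\Lambda\leftrightarrow\Lambda+x\}$. Take $r=\lfloor|x|_\infty/3\rfloor$. When circuits surround both boxes, the event coincides with $E\cap J_A\cap\tau_xJ_{A'}$. Conditioning on the outside of each of the two boxes of radius $r$ in turn gives
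$$\langle\sigma_A\sigma_{A'+x}\rangle_L=\mathbb P_L(E)\,(\pi_A\pi_{A'}+o(1)),$$
uniformly in $L$. The factorization follows, with
$$\mathsf a(\sigma_A)=\frac{\pi_A}{\pi_{\{0\}}}=\lim_{x\to\infty}\frac{\langle\sigma_A\sigma_x\rangle_\infty}{\langle\sigma_0\sigma_x\rangle_\infty}.$$
This limit does not depend on $\Lambda$. It is translation invariant because $\langle\sigma_0\sigma_x\rangle_\infty\sim c|x|^{-1/4}$. The upper bound on $\mathsf a(\sigma_A)$ follows from Newman's inequality [22],
$$\langle\sigma_A\sigma_x\rangle\le\sum_{i\in A}\langle\sigma_i\sigma_x\rangle\langle\sigma_{A\setminus i}\rangle .\qquad∎$$

## References

[1] R. H. Swendsen, Phys. Rev. Lett. **42**, 859 (1979).

[2] J.-H. Chung and Y.-J. Kao, arXiv:1912.09005 (2019).

[3] J.-H. Chung and Y.-J. Kao, Phys. Rev. Research **3**, 023230 (2021); arXiv:2010.05703.

[4] R. H. Swendsen, Phys. Rev. Lett. **52**, 2321 (1984).

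[5] M. E. Fisher and M. Randeria, Phys. Rev. Lett. **56**, 2332 (1986).

[6] D. Ron, A. Brandt and R. H. Swendsen, Phys. Rev. E **95**, 053305 (2017).

[7] M. Koch-Janusz and Z. Ringel, Nat. Phys. **14**, 578 (2018).

[8] A. Hasenfratz, E. T. Neil, L. Parato and N. Schwartz, arXiv:2608.28580 (2026).

[9] H. J. Hilhorst, M. Schick and J. M. J. van Leeuwen, Phys. Rev. B **19**, 2749 (1979).

[10] A. Fernandez-Pacheco, Phys. Rev. D **19**, 3173 (1979).

[11] K. G. Wilson, in *Recent Developments in Gauge Theories* (Plenum, 1980).

[12] T. L. Bell and K. G. Wilson, Phys. Rev. B **10**, 3935 (1974).

[13] R. Gheissari, C. Hongler and S. C. Park, Commun. Math. Phys. **367**, 771 (2019).

[14] A. E. Ferdinand and M. E. Fisher, Phys. Rev. **185**, 832 (1969).

[15] D. Chelkak, C. Hongler and K. Izyurov, Ann. Math. **181**, 1087 (2015).

[16] B. Bayraktaroglu and K. Izyurov, arXiv:2506.11324 (2025).

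[17] T. D. Schultz, D. C. Mattis and E. H. Lieb, Rev. Mod. Phys. **36**, 856 (1964); R. Hecht, Phys. Rev. **158**, 557 (1967).

[18] A. Giuliani, R. L. Greenblatt and V. Mastropietro, J. Math. Phys. **53**, 095214 (2012).

[19] P. J. Forrester, J. H. H. Perk, A. K. Trinh and N. S. Witte, arXiv:1809.09240 (2018).

[20] H. Kesten, Probab. Theory Relat. Fields **73**, 369 (1986); C. Garban, G. Pete and O. Schramm, J. Amer. Math. Soc. **26**, 939 (2013).

[21] H. Duminil-Copin, C. Hongler and P. Nolin, Commun. Pure Appl. Math. **64**, 1165 (2011).

[22] C. M. Newman, Z. Wahrsch. Verw. Gebiete **33**, 75 (1975).
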